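\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\fR}{\mathfrak{R}}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\scol}{scol}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\SR}{SReach}
\DeclareMathOperator{\WR}{WReach}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\title{Polynomial Expansion and Asymptotic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a class of graphs with polynomial expansion can have infinite asymptotic dimension. This answers a question of Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott. In fact, no unbounded function bounding the expansion, the strong coloring numbers or the treewidth of $n$-vertex subgraphs forces finite asymptotic dimension, however slowly it grows. The examples are built from a discrete cone resembling that of Kasprowski, Nicas and Rosenthal, and they have regular finite decomposition complexity.
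\end{abstract}

\maketitle

\section{Introduction}

Gromov defined asymptotic dimension in \cite{Gromov} as a large scale analogue of covering dimension. Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott proved that every proper minor-closed class of graphs has asymptotic dimension at most two, and they asked whether every class with \emph{polynomial expansion} has finite asymptotic dimension \cite{BBE, BBE0}. In this paper we show that the answer is no.

A \emph{depth-$r$ minor} of a graph $G$ is obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$. Write $\nabla_r(G)$ for the largest ratio $|E(H)|/|V(H)|$ among the depth-$r$ minors $H$ of $G$. A class has \emph{expansion at most $f$} if $\nabla_r(G)\leq f(r)$ for all $r$ and all $G$ in the class \cite{NO}. One can take $f$ constant exactly when the class excludes a minor. For classes closed under subgraphs, one can take $f$ polynomial exactly when there is an $\epsilon>0$ such that the $n$-vertex members have balanced separators of size $O(n^{1-\epsilon})$ \cite{DN16}.

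Our main theorem concerns the \emph{strong coloring numbers} $\scol_r$ (Definition~\ref{def:col}), which bound both the expansion and the size of separators. It also counts the colors needed at each scale. A class is \emph{$(r,n)$-decomposable} if its members can be colored with $n+1$ colors so that each color splits into uniformly bounded pieces more than $r$ apart.

\begin{thm}\label{thm:main}
Let $f\colon\bbN\to\bbN$ be non-decreasing and unbounded, with $f(1)\geq 3$. There is a family $\mcG$ of finite connected ordered graphs with the following properties.
\begin{enumerate}
\item $\scol_r(G)\leq f(r)$ for every $G\in\mcG$ and every $r\in\bbN$.
\item If $r\in\bbN$ and $\mcG$ is $(r,n)$-decomposable, then $n\geq\lfloor (f(r)-1)/3\rfloor$. In particular, $\asdim(\mcG)=\infty$.
\item $\mcG$ has regular finite decomposition complexity.
\end{enumerate}
\end{thm}

Combined with the positive results of \cite{BBE}, this determines which bounds on expansion or treewidth imply finite asymptotic dimension.

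\begin{cor}\label{cor:main}
For a non-decreasing function $f\colon\bbN\cup\{0\}\to[2,\infty)$ the following are equivalent.
\begin{enumerate}
\item $f$ is bounded.
\item Every class with expansion at most $f$ has finite asymptotic dimension.
\item The class of graphs in which every $n$-vertex subgraph has treewidth at most $f(n)$ has finite asymptotic dimension.
\end{enumerate}
\end{cor}

So neither linear expansion nor separators of size $O(\log\log n)$ suffice. One might try to repair the question by assuming polynomial bounds on the \emph{weak coloring numbers} $\wcol_r$, which is a stronger hypothesis than polynomial expansion. This fails as well.

\begin{thm}\label{thm:weak}
Let $f$ be as in Theorem~\ref{thm:main}. Let $h\colon\bbN\to\bbR$ satisfy $h(r)\geq\log_2(8r)+2$ for all $r$, and $h(r)/(\log r)^n\to\infty$ for every $n$. There is a family of finite connected ordered graphs with infinite asymptotic dimension whose members satisfy $\scol_r\leq f(r)$ and $\wcol_r\leq h(r)$ for all $r\in\bbN$.
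\end{thm}

Earlier work pointed toward a positive answer. Asymptotic dimension is finite for graphs of polynomial growth \cite{Papasoglu}, for intersection graphs of convex sets of bounded aspect ratio in a fixed Euclidean space \cite{DN24}, and for intersection graphs of spheres in a fixed Euclidean space \cite{DGHM}. These are standard sources of classes with polynomial expansion. Recently Hickingbotham, Illingworth, Micek and Walczak proved finiteness for graphs excluding a fat minor \cite{HIMW}. In the other direction, it is well known that subdividing grids of increasing dimension, with diagonals, gives infinite asymptotic dimension with any prescribed superpolynomial expansion. We know of no earlier example with polynomial expansion.

The construction resembles one in the work of Kasprowski, Nicas and Rosenthal on regular finite decomposition complexity \cite{KNR}. Their cone on a metric space $Y$ is $Y\times[0,\infty)$, with distances in $Y$ divided by $\max\{\rho(t),1\}$ at height $t$. By fibering over the ray they bound the dimension of the cone independently of $\rho$ \cite[Theorem 4.12]{KNR}. This leaves them free to make $\rho$ grow as fast as an application demands. In our cone, an interval plays the role of $Y$ and a finite ordered graph $B$ that of the ray. Whatever the rate of contraction, each such cone adds one dimension. If the rate is fast enough, it adds at most $3$ to $\scol_r$ for all $r$ up to any prescribed bound. Beyond that bound $\scol_r$ is controlled by the size of $B$ alone. We then iterate.

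Other ingredients also have precedents. The cones resemble the combinatorial horoballs of \cite{GM}. Geometrically they are brick tilings in the style of Lebesgue, and boxes of rapidly changing sizes were used in \cite{DPUY} to produce large weak coloring numbers. The dyadic order is the usual one for bounding weak coloring numbers of paths; see \cite{JM}.

Our graphs have unbounded degree. We do not decide whether polynomial expansion together with bounded degree implies finite asymptotic dimension.

Section~\ref{sec:prelim} collects what we need about metric families and coloring numbers. In Section~\ref{sec:cone} we define the cone and estimate its coloring numbers. Section~\ref{sec:dim} computes the asymptotic dimension of iterated cones. The results stated above are deduced in Section~\ref{sec:subdiv}.

\section{Preliminaries}\label{sec:prelim}

We first fix terminology. Let $\bbN=\{1,2,\dots\}$. Graphs are finite and simple. A connected graph is regarded as a metric space, namely its vertex set with the path metric. Thus a class of connected graphs is a \emph{metric family}, that is, a set of metric spaces. A \emph{subfamily} consists of subspaces of members of the family. A family is \emph{bounded} if the diameters of its members have a common bound.

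\begin{defi}
Let $r>0$ and $n\geq 0$. A metric family $\mcX$ is \emph{$(r,n)$-decomposable} if there is a $D$ with the following property. Each member of $\mcX$ is a union of $n+1$ subsets, and each of these subsets is a union of pieces of diameter at most $D$ whose mutual distances exceed $r$. We write $\asdim(\mcX)\leq n$ if this holds for every $r$.
\end{defi}

We use the Hurewicz theorem of Brodskiy, Dydak, Levin and Mitra in the following form.

\begin{thm}\label{thm:hurewicz}
Let $F\colon\mcX\to\mcY$ be a map of metric families consisting of $1$-Lipschitz maps. If the inverse image of every bounded subfamily of $\mcY$ has asymptotic dimension at most $n$, then $\asdim(\mcX)\leq\asdim(\mcY)+n$.
\end{thm}

\begin{proof}
By \cite[Theorem 1.2]{BDLM}, stated for families in \cite[Theorem 3.4]{KNR}, the inequality holds provided that $\asdim(\mcA)\leq n$ for each subfamily $\mcA$ of $\mcX$ with $\asdim(F(\mcA))=0$. Given $r$, split the members of $F(\mcA)$ into uniformly bounded pieces more than $r$ apart. Their inverse images are more than $r$ apart and form an $(r,n)$-decomposable family. Hence $\mcA$ is $(r,n)$-decomposable.
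\end{proof}

Let $\fR$ denote the collection of metric families with \emph{regular finite decomposition complexity}, defined in \cite{KNR}. It contains every family of finite asymptotic dimension and is closed under passing to subfamilies. We need two further facts about it.

\begin{thm}[{\cite[Theorem 5.2 and Corollary 5.13]{KNR}}]\label{thm:perm}
A metric family $\mcX$ lies in $\fR$ if either of the following holds.
\begin{enumerate}
\item There is a map $\mcX\to\{\bbR\}$, consisting of $1$-Lipschitz maps, under which the inverse image of every bounded subfamily lies in $\fR$.
\item For every $R>0$, each member of $\mcX$ is a union of pieces more than $R$ apart, and the family of all these pieces lies in $\fR$.
\end{enumerate}
\end{thm}

An \emph{ordered graph} is a graph with a linear order on its vertices. The next definition is due to Kierstead and Yang \cite{KY}.

\begin{defi}\label{def:col}
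Let $v$ be a vertex of an ordered graph $G$ and let $r\geq 0$ be an integer. The set $\WR_r(v)$ consists of the vertices $u$ that are joined to $v$ by a path of length at most $r$ whose least vertex is $u$. The set $\SR_r(v)$ consists of the vertices $u\leq v$ that are joined to $v$ by a path of length at most $r$ whose inner vertices are all greater than $v$. Both sets contain $v$. Put
\[\wcol_r(G)=\max_v|\WR_r(v)|,\qquad \scol_r(G)=\max_v|\SR_r(v)|.\]
\end{defi}

It is customary to minimize these numbers over all orders, separately for each $r$. We keep one order for all $r$, which only strengthens our upper bounds. The following lemma is standard; compare \cite{GKRSS}.

\begin{lemma}\label{lem:sparse}
Let $G$ be an ordered graph.
\begin{enumerate}
\item Every $n$-vertex subgraph of $G$ has treewidth at most $\scol_n(G)-1$.
\item $\nabla_r(G)\leq\scol_{4r+1}(G)-1$ for all $r\geq 0$.
\end{enumerate}
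\end{lemma}

\begin{proof}
(1) Eliminate the vertices of the subgraph from greatest to least, each time turning the remaining neighbors into a clique. When $v$ is eliminated, these neighbors lie in $\SR_n(v)\setminus\{v\}$. The bound follows from the description of treewidth by elimination orders.

(2) Let $H$ be a depth-$r$ minor. Choose the branch set $A$ whose least vertex $v$ is greatest. For each neighboring branch set $A'$ there is a path of length at most $4r+1$ in $A\cup A'$ from $v$ to the least vertex of $A'$. The first vertex on it that is less than $v$ belongs to $A'\cap\SR_{4r+1}(v)$. So $H$ has a vertex of degree at most $\scol_{4r+1}(G)-1$. The same holds for all subgraphs of $H$, which gives the bound on $|E(H)|$.
\end{proof}

For an integer $x\geq 0$ let $\nu(x)$ be its $2$-adic valuation, with $\nu(0)=\infty$. The \emph{dyadic order} on the non-negative integers is given by
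\[x\prec y\quad\Longleftrightarrow\quad \nu(x)>\nu(y),\ \text{ or }\ \nu(x)=\nu(y)\text{ and }x<y.\]
The \emph{cell} of $x>0$ is the open interval $D(x)=(x-2^{\nu(x)},\,x+2^{\nu(x)})$, and $D(0)=\bbR$. For $x>0$, both endpoints of $D(x)$ are non-negative integers of valuation greater than $\nu(x)$, while the integers in $D(x)$ other than $x$ have valuation less than $\nu(x)$. Distinct integers with the same valuation have disjoint cells. Throughout the paper,
\[\lambda(r)=\log_2(8r).\]

\begin{lemma}\label{lem:dyadic}
Let $y\geq 0$ be an integer, let $r,L\in\bbN$, and let $\ell\geq 1$ be a power of $2$.
\begin{enumerate}
\item At most $\lambda(r)$ non-negative multiples $x$ of $\ell$ satisfy both $y\in D(x)$ and $|x-y|\leq r\ell$.
\item At most $\log_2L+2$ integers $x\in[0,L]$ satisfy $y\in D(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each valuation there is at most one $x$ with $y\in D(x)$. This proves (2). In (1), at most $\log_2(2r)+1$ valuations satisfy $\ell\leq 2^{\nu(x)}\leq 2r\ell$. All remaining $x$ are multiples of the least power of $2$ exceeding $2r\ell$, and $[y-r\ell,y+r\ell]$ contains at most one such multiple.
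\end{proof}

\section{A cone theorem}\label{sec:cone}

This section is devoted to the Cone Theorem~\ref{thm:cone}, which compares the coloring numbers of an ordered graph with those of its cone. Corollary~\ref{cor:iterate} is the form in which it will be applied.

\begin{defi}\label{def:cone}
Let $B$ be a connected ordered graph with vertices $1<2<\dots<m$. Let $W\in\bbN$, and let $\Lambda\geq 2W$ be a power of $2$. Put
\[\ell_i=\Lambda^{m-i}\quad(1\leq i\leq m),\qquad L=W\ell_1.\]
The vertices of the \emph{cone} $C_{\Lambda,W}(B)$ are the pairs $(x,i)$, where $1\leq i\leq m$ and $x\in[0,L]$ is a multiple of $\ell_i$. We call $x$ the \emph{position} and $i$ the \emph{type} of the vertex. Its \emph{interval} is
\[I(x,i)=[\,x-\ell_i/2,\ x+\ell_i/2\,].\]
Two distinct vertices are adjacent if their intervals meet and their types are equal or adjacent in $B$. The order is defined by
\[(x,i)<(y,j)\quad\Longleftrightarrow\quad x\prec y,\ \text{ or }\ x=y\text{ and }i<j.\]
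\end{defi}

The vertices of one type form a path, which we call a \emph{row}. The intervals of each row cover $[0,L]$, and smaller types have longer intervals. The cone is connected. Sending a vertex to its type defines a $1$-Lipschitz map $\pi\colon C_{\Lambda,W}(B)\to B$.

\begin{thm}[Cone Theorem]\label{thm:cone}
Let $X=C_{\Lambda,W}(B)$, where $B$ has $m$ vertices, and let $r\in\bbN$.
\begin{enumerate}
\item If $4r<\Lambda$, then $\scol_r(X)\leq\scol_r(B)+3$ and $\wcol_r(X)\leq\lambda(r)\wcol_r(B)$.
\item If $4r\geq\Lambda$, then $\scol_r(X)\leq 5m$ and $\wcol_r(X)\leq m^2\lambda(r)$.
\end{enumerate}
\end{thm}

Let $\mcX_0(W)$ consist of the graph with one vertex. Let $\mcX_d(W)$ consist of all cones $C_{\Lambda,W}(B)$ with $B\in\mcX_{d-1}(W)$ and any admissible $\Lambda$. Put $\mcX_d=\bigcup_W\mcX_d(W)$.

\begin{cor}\label{cor:iterate}
Let $d\geq 0$ and $W\in\bbN$, and let $g\colon\bbN\to\bbR$ be non-decreasing and unbounded. There is an $X\in\mcX_d(W)$ such that for all $r\in\bbN$,
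\[\scol_r(X)\leq\max\{3d+1,\,g(r)\}\qquad\text{and}\qquad\wcol_r(X)\leq\lambda(r)^d.\]
\end{cor}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $B\in\mcX_{d-1}(W)$ be given by the inductive hypothesis for the function $g-3$, and let $m$ be its number of vertices. Choose a power of two $\Lambda\geq 4W$ with
\[g(\Lambda/4)\geq 5m\qquad\text{and}\qquad\log_2(2\Lambda)\geq m^2,\]
and put $X=C_{\Lambda,W}(B)$. For $4r<\Lambda$ both bounds follow from Theorem~\ref{thm:cone}(1). For $4r\geq\Lambda$ we have $5m\leq g(r)$. We also have $m^2\leq\lambda(r)^{d-1}$, because $m=1$ if $d=1$ and $m^2\leq\lambda(r)$ in any case. Now apply Theorem~\ref{thm:cone}(2).
\end{proof}

For the rest of the section fix $X=C_{\Lambda,W}(B)$. The proof of the Cone Theorem rests on two ways in which the least vertex of a path confines the path. The first holds for paths of any length.

\begin{lemma}\label{lem:cell}
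Let $P$ be a connected set of vertices of $X$ with least vertex $(x,j)$. Then the interval of every vertex of $P$ is contained in $D(x)$.
\end{lemma}

\begin{proof}
We may assume $x>0$. Let $z$ be an endpoint of $D(x)$, and suppose that $z\in I(y,i)$. Either $y=z$, or $0<|y-z|<\ell_i$. In the second case $\ell_i$ divides $y$ but not $z$. In both cases $\nu(y)\geq\nu(z)>\nu(x)$, so $(y,i)<(x,j)$ and $(y,i)\notin P$. Thus the union of the intervals of $P$ misses both endpoints of $D(x)$. This union is connected and contains $x$.
\end{proof}

The second holds only for short paths.

\begin{lemma}\label{lem:type}
Suppose $4r<\Lambda$. Let $v_0,\dots,v_s$ be a path in $X$ with $s\leq r$ whose least vertex is $v_0=(x,j)$. Then every $v_t$ has type at least $j$.
\end{lemma}

\begin{proof}
Otherwise let $v_t=(y,i)$ be the first vertex with $i<j$. Since $v_0<v_t$ and $i<j$, we must have $x\prec y$. In particular $\nu(x)\geq\nu(y)$, so $x$ and $y$ are distinct multiples of $\ell_i$. Hence the distance from $x$ to $I(v_t)$ is at least $\ell_i/2\geq\Lambda\ell_j/2$. On the other hand, the intervals of $v_0,\dots,v_{t-1}$ have length at most $\ell_j$, so this distance is at most $r\ell_j$. This contradicts $4r<\Lambda$.
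\end{proof}

Next we locate the strongly reachable vertices.

\begin{lemma}\label{lem:strong}
Suppose $4r<\Lambda$. Let $v=(x,j)$ and let $u=(y,i)\in\SR_r(v)\setminus\{v\}$. Then one of the following holds.
\begin{enumerate}
\item $i=j$, and $u$ is the first vertex less than $v$ that one meets when walking from $v$ along its row in one of the two directions.
\item $i<j$, the vertex $i$ of $B$ lies in $\SR_r(j)$, and $I(u)$ meets the interval $J=[x-r\ell_j,\,x+r\ell_j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=v_0,\dots,v_s=u$ be a path with $s\leq r$ whose inner vertices are greater than $v$. By Lemma~\ref{lem:type}, the vertices $v_0,\dots,v_{s-1}$ have type at least $j$. Write $\ell=\ell_j$. Intervals of type greater than $j$ have length at most $\ell/\Lambda$, and $r\ell/\Lambda<\ell/2$.

We first rule out $i>j$. In that case $u<v$ forces $y\prec x$. So $y$ is a multiple of $\ell$, and $(y,j)$ is a vertex less than $v$. Let $v_t$ be the last vertex of type $j$ on the path. As $v_t\geq v$, its position is a multiple of $\ell$ other than $y$. Thus $y$ is at distance at least $\ell/2$ from $I(v_t)$. But $v_{t+1},\dots,v_s$ all have type greater than $j$ and $y\in I(v_s)$, so this distance is at most $r\ell/\Lambda$. This is a contradiction.

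Suppose $i=j$, and consider the vertices of type $j$ in the order in which the path visits them. Two successive ones are separated only by vertices of greater type, so their intervals are less than $\ell/2$ apart. They are therefore neighbors in the row. Hence these vertices form a path in the row from $v$ to $u$ whose inner vertices are greater than $v$. This is (1).

Suppose $i<j$. The image of the path under $\pi$ is a walk from $j$ to $i$, possibly with pauses, all of whose vertices but the last are at least $j$. Its part after the last visit to $j$ contains a path showing that $i\in\SR_r(j)$. Finally, $I(u)$ meets $J$ because the intervals of $v_0,\dots,v_{s-1}$ have length at most $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
(1) Let $v=(x,j)$. We count the vertices allowed by Lemma~\ref{lem:strong}. At most two are of the first kind.

For the second kind assume $j>1$. The endpoints of the intervals of type $i$ are odd multiples of $\ell_i/2$, so two different types have no endpoint in common. For $i<j$ all these endpoints are multiples of $\ell_{j-1}/2=\Lambda\ell_j/2$, which exceeds the length of $J$. So $J$ contains at most one of them. It follows that each type $i<j$ has at most one interval meeting $J$, except for at most one type, which has two. The relevant types lie in $\SR_r(j)\setminus\{j\}$. Hence there are at most $|\SR_r(j)|$ vertices of the second kind. Counting $v$ itself, we obtain $|\SR_r(v)|\leq\scol_r(B)+3$.

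Now let $u=(y,i)\in\WR_r(v)$. Take a path of length at most $r$ from $u$ to $v$ with least vertex $u$. By Lemma~\ref{lem:type} all its types are at least $i$. Therefore $i\in\WR_r(j)$ in $B$, and $|x-y|\leq r\ell_i$. By Lemma~\ref{lem:cell} we have $x\in D(y)$. For each $i$, Lemma~\ref{lem:dyadic}(1) leaves at most $\lambda(r)$ choices for $y$. So $|\WR_r(v)|\leq\lambda(r)\wcol_r(B)$.

(2) Let $v=(x,j)$ and $u\in\SR_r(v)$. By Lemma~\ref{lem:cell}, applied to a witnessing path with $u$ removed if $u\neq v$, the interval $I(u)$ meets $D(x)$. If it contains no endpoint of $D(x)$, then the position of $u$ lies in $D(x)$. Since $u\leq v$, that position has valuation at least $\nu(x)$ and so equals $x$. At most $m$ vertices have position $x$, and each endpoint of $D(x)$ lies in at most $2m$ intervals. Thus $|\SR_r(v)|\leq 5m$.

If $(y,i)\in\WR_r(v)$, then $x\in D(y)$ by Lemma~\ref{lem:cell}. Since $L\leq\Lambda^m/2$ and $\Lambda\leq 4r$, Lemma~\ref{lem:dyadic}(2) leaves at most
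\[\log_2L+2\leq m\log_2(2\Lambda)\leq m\lambda(r)\]
choices for $y$. There are at most $m$ choices for $i$, so $|\WR_r(v)|\leq m^2\lambda(r)$.
\end{proof}

\section{Asymptotic dimension of iterated cones}\label{sec:dim}

Here we show that the parameters $\Lambda$ have no effect on dimension. The lower bound is topological, and the upper bound comes from fibering the cone over $B$.

\begin{thm}\label{thm:dim}
Let $\mcY\subseteq\mcX_d$ be a family that contains a member of $\mcX_d(W)$ for every $W$. Then $\mcY$ is not $(1,n)$-decomposable for any $n<d$, and $\asdim(\mcY)=d$.
\end{thm}

Recall Lebesgue's covering theorem \cite[Chapter IV]{HW}: if $[0,1]^d$ is covered by finitely many closed sets, none of which meets two opposite faces, then some point lies in at least $d+1$ of the sets. To apply it we realize iterated cones by boxes.

\begin{lemma}\label{lem:boxes}
Let $X\in\mcX_d(W)$. There are closed boxes $Q(v)\subseteq[0,1]^d$, one for each vertex $v$, that cover $[0,1]^d$ and have all sides of length at most $1/W$. Two distinct vertices are adjacent if and only if their boxes meet.
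\end{lemma}

\begin{proof}
For $d=0$ the cube is a point. Let $X=C_{\Lambda,W}(B)$, and suppose that boxes $Q(i)$ have been found for $B$. Put
\[Q(x,i)=Q(i)\times\tfrac1L\big(I(x,i)\cap[0,L]\big).\]
These boxes cover the cube, since the intervals of each type cover $[0,L]$. The new side has length at most $\ell_i/L\leq 1/W$. If two intervals meet, then they meet at a point between their centers, and hence in $[0,L]$. So the statement about adjacency follows from Definition~\ref{def:cone}.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $X=C_{\Lambda,W}(B)$, let $A\subseteq B$ be a non-empty set of diameter at most $\rho$, and let $r\in\bbN$. Then $\pi^{-1}(A)$ is a union of two sets, each of which is a union of pieces of diameter at most $2\rho+3r$ that are more than $r$ apart in $X$.
\end{lemma}

\begin{proof}
Let $j$ be the least vertex of $B$ within distance $r$ of $A$. For $k\geq 0$ let $P_k$ be the set of vertices of $\pi^{-1}(A)$ with position in $[kr\ell_j,(k+1)r\ell_j)$. We group the $P_k$ by the parity of $k$.

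A path of length at most $r$ that starts in $\pi^{-1}(A)$ uses only types at least $j$. So the positions of its ends differ by at most $r\ell_j$. Hence distinct pieces of the same parity are more than $r$ apart.

Let $(x,i)\in P_k$. There is a path of length at most $\rho+r$ from $i$ to $j$ in $B$. Choosing an interval containing $x$ for each of its vertices, we lift it to a path from $(x,i)$ to a vertex of type $j$ with position within $\ell_j/2$ of $x$. For two vertices of $P_k$, the resulting positions differ by less than $(r+1)\ell_j$. The resulting vertices are thus at distance at most $r$ along their row. So $P_k$ has diameter at most $2(\rho+r)+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Suppose that $\mcY$ is $(1,n)$-decomposable with $n<d$ and with pieces of diameter at most $D$. Take $X\in\mcY\cap\mcX_d(W)$ with $W>D+1$. Color each vertex by one of the $n+1$ subsets that contain it. Every connected monochromatic set lies in a single piece.

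For each monochromatic component, form the union of its boxes from Lemma~\ref{lem:boxes}. These closed sets cover $[0,1]^d$. Vertices whose boxes share a point are pairwise adjacent, so each point lies in at most $n+1\leq d$ of the sets. By Lebesgue's theorem, one component contains vertices $v$ and $w$ whose boxes meet opposite faces. Any path from $v$ to $w$ has at least $W$ vertices, because the boxes have sides at most $1/W$. So $v$ and $w$ are at distance at least $W-1>D$, a contradiction. In particular $\asdim(\mcY)\geq d$.

For the reverse inequality, the maps $\pi$ form a map of families $\mcX_d\to\mcX_{d-1}$. By Lemma~\ref{lem:fiber}, inverse images of bounded subfamilies have asymptotic dimension at most $1$. Theorem~\ref{thm:hurewicz} and induction give $\asdim(\mcX_d)\leq d$.
\end{proof}

\section{Subdivisions}\label{sec:subdiv}

The bound in Corollary~\ref{cor:iterate} still depends on $d$ for small $r$. We remove this dependence by subdividing, and then prove the results of the introduction.

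For an ordered graph $X$ and $k\in\bbN$, let $X^{(k)}$ be obtained by replacing each edge with a path of length $k$. The vertices of $X$ are called \emph{branch vertices}, and their mutual distances are multiplied by $k$. We order $X^{(k)}$ as follows. The branch vertices come first, in their given order. The new vertices follow, one edge at a time. On each edge they are numbered $1,\dots,k-1$ from one end and put in the dyadic order.

\begin{lemma}\label{lem:subdiv}
Let $r\in\bbN$ and $s=\lfloor r/k\rfloor$. Then
\[\scol_r(X^{(k)})\leq\max\{3,\scol_s(X)\}\qquad\text{and}\qquad\wcol_r(X^{(k)})\leq\lambda(r)+2\wcol_s(X).\]
\end{lemma}

\begin{proof}
A branch vertex can reach only branch vertices, weakly or strongly. A path of length at most $r$ between branch vertices is the subdivision of a path of length at most $s$ in $X$. This gives both bounds for branch vertices.

Let $v$ be the new vertex numbered $y$ on an edge $ab$. Besides $v$, the set $\SR_r(v)$ can contain only the first smaller vertex in each direction along the edge. So it has at most three elements.

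Every branch vertex in $\WR_r(v)$ is weakly $s$-reachable in $X$ from $a$ or from $b$. A new vertex in $\WR_r(v)$ is reached by a path without branch vertices, so it lies on the same edge. If its number is $x$, then $|x-y|\leq r$. Also $y\in D(x)$, since the endpoints of $D(x)$ precede $x$ in the dyadic order and so cannot be numbers on the path. By Lemma~\ref{lem:dyadic}(1) there are at most $\lambda(r)$ such $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\in\bbN$ put $d(k)=\lfloor(f(k)-1)/3\rfloor$. For each $W\in\bbN$ let $X_{k,W}\in\mcX_{d(k)}(W)$ be given by Corollary~\ref{cor:iterate} with $g=f$. Define
\[\mcG_k=\{X_{k,W}^{(k)}\mid W\in\bbN\},\qquad\mcG=\bigcup_{k\in\bbN}\mcG_k.\]

(1) Let $G\in\mcG_k$. If $r<k$, then Lemma~\ref{lem:subdiv} gives $\scol_r(G)\leq 3\leq f(r)$. If $r\geq k$, then $3d(k)+1\leq f(k)\leq f(r)$, and so
\[\scol_r(G)\leq\max\{3,\ 3d(k)+1,\ f(\lfloor r/k\rfloor)\}\leq f(r).\]

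(2) Restricting an $(r,n)$-decomposition of $\mcG_r$ to the branch vertices gives a $(1,n)$-decomposition of $\{X_{r,W}\mid W\in\bbN\}$. By Theorem~\ref{thm:dim}, $n\geq d(r)$.

(3) For fixed $k$, the family $\mcG_k$ is coarsely equivalent to $\{X_{k,W}\mid W\in\bbN\}$. It therefore has asymptotic dimension $d(k)$. For $G\in\mcG$ let $F_G\colon G\to\bbR$ be the distance to the set of branch vertices. These maps are $1$-Lipschitz. By Theorem~\ref{thm:perm}(1) it is enough to show that for each $\rho\geq 0$ the family
\[\mcY_\rho=\{F_G^{-1}([a,a+\rho])\mid G\in\mcG,\ a\geq 0\}\]
lies in $\fR$.

We apply Theorem~\ref{thm:perm}(2). Fix $R>0$, and let $Y=F_G^{-1}([a,a+\rho])$ with $G\in\mcG_k$. If $k\leq 2R+2\rho$, we keep $Y$ as a single piece. If $k>2R+2\rho$, we split $Y$ into pieces of diameter at most $R+2\rho$ that are more than $R$ apart, as follows.

When $2a\leq R$, the set $Y$ is covered by the balls of radius $R/2+\rho$ about the branch vertices. These balls are at least $k-R-2\rho>R$ apart, and we take their intersections with $Y$ as the pieces. When $2a>R$, the set $Y$ contains no branch vertex, and its points on different edges are at least $2a$ apart. On one edge, $Y$ is the union of two sets of diameter at most $\rho$. We keep them separate if they are more than $R$ apart, and merge them otherwise.

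The family of all pieces consists of a bounded family together with subspaces of members of finitely many $\mcG_k$. It has finite asymptotic dimension and so lies in $\fR$. Hence $\mcY_\rho\in\fR$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that $f$ is bounded. Every minor of a finite graph is a depth-$r$ minor for some $r$, so a class with expansion at most $f$ excludes a complete minor. The class in (3) has bounded treewidth and also excludes a complete minor. By \cite{BBE}, classes excluding a minor have asymptotic dimension at most two.

Suppose that $f$ is unbounded, and apply Theorem~\ref{thm:main} to the function
\[f'(s)=\big\lfloor f\big(\lfloor(s-1)/4\rfloor\big)\big\rfloor+1.\]
By Lemma~\ref{lem:sparse}, the resulting graphs satisfy $\nabla_r\leq f'(4r+1)-1\leq f(r)$, and their $n$-vertex subgraphs have treewidth at most $f'(n)-1\leq f(n)$. They form a family of infinite asymptotic dimension. So both (2) and (3) fail.
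\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
For each $d\in\bbN$ choose $k_d$ so that
\[f(r)\geq 3d+1\qquad\text{and}\qquad h(r)\geq\lambda(r)+2\lambda(r)^d\qquad\text{for all }r\geq k_d.\]
For each $W$ take $X\in\mcX_d(W)$ from Corollary~\ref{cor:iterate} with $g=f$, and form $X^{(k_d)}$. Consider the family of all these graphs, as $d$ and $W$ vary.

For $r<k_d$, Lemma~\ref{lem:subdiv} gives $\scol_r\leq 3\leq f(r)$ and $\wcol_r\leq\lambda(r)+2\leq h(r)$. For $r\geq k_d$ it gives
\[\scol_r\leq\max\{3d+1,f(r)\}=f(r),\qquad\wcol_r\leq\lambda(r)+2\lambda(r)^d\leq h(r).\]
By Theorem~\ref{thm:dim}, the family is not $(k_d,n)$-decomposable for any $n<d$. As $d$ is arbitrary, its asymptotic dimension is infinite.
\end{proof}

\end{document}
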